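\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OU}{\mathcal{L}}

\title{Kahane's inequality without symmetry and the farthest convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the convex bodies in $\R^n$ with a given mean width and a given Steiner point. McMullen showed that segments reach farthest from the Steiner point, and that two orthogonal segments realize the Hausdorff diameter of this class. For the $L_2$-distance of support functions, Harrell and Henrot proved that in the plane the body farthest from a given one is always a segment. We treat the $L_2$-problem in higher dimensions. For every $n$ and every $p\ge2$ we show that segments are the only maximizers of the $L_p$-norm of the support function. Equivalently, the sharp Gaussian $L_1$--$L_p$ Kahane inequality of Lata{\l}a and Oleszkiewicz survives for $p\ge 2$ when central symmetry is replaced by centering at the Steiner point. This determines, in every dimension, the $L_2$-diameter of the class and the bodies farthest from the ball. We then prove the theorem of Harrell and Henrot in all sufficiently large dimensions.
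\end{abstract}

\section{Main results and their background}

A convex body in $\R^n$, $n\ge 2$, is a nonempty compact convex set $K$; interior points are not required. It is determined by its support function $h_K(x)=\max_{y\in K}\langle x,y\rangle$. Let $G$ be a standard Gaussian vector in $\R^n$, let $\gamma$ denote both its law and its density, and write $\|\cdot\|_p$ for the norm of $L_p(\gamma)$. The number $\E h_K(G)$ is a fixed multiple of the mean width of $K$, and
\[
s(K)=\E\big[h_K(G)\,G\big]=\E\,\nabla h_K(G)
\]
is the \emph{Steiner point} of $K$. It lies in the relative interior of $K$, so that $h_K\ge0$ whenever $s(K)=0$. Every body with more than one point has exactly one positive homothet in the class
\[
\A_n=\big\{K \,\,\big|\,\, s(K)=0,\ \E h_K(G)=1\big\}\,.
\]
Let $g$ be a standard real Gaussian variable, and put $m_p=\E|g|^p$ and $m=m_1=\sqrt{2/\pi}$. The class $\A_n$ contains one Euclidean ball $B$, and the segments
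\[
I_\theta=\tfrac1m\,[-\theta,\theta]\,,\qquad \theta\in S^{n-1}.
\]
Besides the Hausdorff distance $\max_{S^{n-1}}|h_K-h_L|$ we use the $L_2$-distance
\[
d(K,L)=\|h_K-h_L\|_2
\]
(see \cite{Vi85}). By homogeneity, each Gaussian norm here differs from the corresponding norm on the sphere $S^{n-1}$ only by a factor depending on $n$ and $p$. Hence extremal bodies are the same in both settings.

For the Hausdorff distance the size of $\A_n$ has long been known. In 1984 McMullen \cite{Mc84} proved that
\begin{equation}\label{mcmullen}
\max_{S^{n-1}}h_K\le \frac1m\qquad\text{for all } K\in\A_n\,,
\end{equation}
and so two orthogonal segments realize the Hausdorff diameter of $\A_n$. The corresponding bound for the circumradius is due to Linhart \cite{Li77}, and B\"or\"oczky and Hug \cite{BoHu20} proved that it is stable. For the $L_2$-distance, Harrell and Henrot \cite{HaHe10} showed in the case $n=2$ that
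\begin{equation}\label{farthest}
\text{for every $K\in\A_n$, each maximizer of $d(K,\cdot)$ on $\A_n$ is a segment.}
\end{equation}
Their argument first reduces the candidates to triangles and segments, by means of the ordinary differential equation that links $h_K$ to the radius of curvature. This step is not available for $n\ge3$. As far as we know, for $n\ge 3$ the problem has remained open even for $K=B$, where it asks for the maximum of $\|h_L\|_2$ over $L\in\A_n$.

That special case is a question about the best constant in Kahane's inequality. If $K=-K$, then $h_K$ is a seminorm, and Lata{\l}a and Oleszkiewicz \cite{LaOl99} deduced from their $S$-inequality that
\begin{equation}\label{kahane}
\|h_K\|_p\le \frac{m_p^{1/p}}{m}\,\|h_K\|_1
\end{equation}
for $1\le p<\infty$. Without symmetry some centering is needed, because $K=[0,\theta]$ violates \eqref{kahane} for $p>1$. Symmetrization does not help either: passing from $K$ to $\frac12(K-K)$ keeps the mean width, but can only decrease the left side. Our first result says that the Steiner point provides a suitable centering.

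\begin{theorem}\label{MAIN}
Let $2\le p<\infty$. Then \eqref{kahane} holds for every convex body $K\subset\R^n$ with $s(K)=0$. Equality holds if and only if $K$ is a segment or a point.
\end{theorem}

In other words, $\int_{S^{n-1}}h_K^p\le\int_{S^{n-1}}h_{I_\theta}^p$ for all $K\in\A_n$, and \eqref{mcmullen} is the limit case $p\to\infty$. Our second result concerns the farthest body from an arbitrary $K$.

\begin{theorem}\label{FAR}
There is an absolute constant $n_0$ such that \eqref{farthest} holds for all $n\ge n_0$.
\end{theorem}

Both proofs are given in Section 3. We do not obtain \eqref{farthest} for all $K$ when $3\le n<n_0$; see Remark \ref{last}. The following consequences of Theorem \ref{MAIN}, however, hold in every dimension. We put $b_n=n/(\E|G|)^2$.

\begin{corollary}\label{diameter}
Let $n\ge2$ and $K,L\in\A_n$.
\begin{itemize}
\item[(1)] $d(B,L)^2\le \frac\pi2-b_n$, with equality if and only if $L$ is a segment.
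\item[(2)] $d(K,L)^2\le\pi-2$, with equality if and only if $K$ and $L$ are orthogonal segments.
\item[(3)] If $\dim K<n$, then the members of $\A_n$ farthest from $K$ are exactly the segments orthogonal to $K$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $h_B(x)=|x|/\E|G|$, and polar coordinates give
\begin{equation}\label{ball}
\E\big[h_B(G)h_L(G)\big]=b_n\qquad\text{for all } L\in\A_n\,.
\end{equation}
Therefore $d(B,L)^2=\|h_L\|_2^2-b_n$, and (1) is the case $p=2$ of Theorem \ref{MAIN}. In general, with covariances taken with respect to $\gamma$,
\begin{equation}\label{distance}
d(K,L)^2=\|h_K\|_2^2+\|h_L\|_2^2-2-2\Cov(h_K,h_L)\,.
\end{equation}
By an inequality of Hu the covariance is nonnegative, and it vanishes exactly when $K$ and $L$ span orthogonal subspaces (Proposition \ref{hu} below). Now (2) and (3) follow from Theorem \ref{MAIN}.
\end{proof}

Our reference for convex bodies is \cite{Sc14}, and for Hermite expansions it is \cite{Ja97}. The letters $c$ and $C$ stand for positive absolute constants which may change from line to line; in particular they never depend on $n$.

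\section{Auxiliary inequalities}

The first goal is a sharp bound for the correlation of a support function with an arbitrary convex function. For $K\in\A_n$ the distributional Laplacian $\Delta h_K$ is a nonnegative tempered measure, and we define
\[
\mu_K=\gamma\cdot\Delta h_K\,.
\]
We write $f=\sum_{j\ge0}f_j$ for the Hermite expansion of $f\in L_2(\gamma)$. The operator $\OU=\Delta-\langle x,\nabla\rangle$ satisfies $\OU f_j=-jf_j$, and for $0\le\rho\le1$
\[
P_\rho f(x)=\E f\big(\rho x+\sqrt{1-\rho^2}\,G\big)=\sum_{j\ge0}\rho^jf_j(x)\,.
\]

\begin{proposition}\label{maintool}
Let $K\in\A_n$, and let $f:\R^n\to\R$ be convex and of polynomial growth. Then
\[
\E\big[h_K(G)f(G)\big]\le \E f(G)+\int_0^1\frac{\E f(G)-\E f\big(\sqrt{1-\rho^2}\,G\big)}{\rho^2}\,d\rho\,.
\]
If equality holds, then $\int f\,d\mu_K=f(0)$.
\end{proposition}

Since $\int_0^1(1-\sqrt{1-\rho^2})\rho^{-2}d\rho=\frac\pi2-1$, the choice $f=h_K$ already yields
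\begin{equation}\label{two}
\|h_K\|_2^2\le\frac\pi2\qquad\text{for all } K\in\A_n\,.
\end{equation}
The positivity of $h_K+\OU h_K$, on which the proof rests, is the Gaussian form of the inequality used by Lata{\l}a and Oleszkiewicz \cite{LaOl94} for Rademacher sums. Combined with the spectral gap, as in their paper, it gives \eqref{two} with $2$ in place of $\pi/2$. We combine it instead with Jensen's inequality for $\mu_K$. Two lemmas are needed.

\begin{lemma}\label{measure}
Let $K\in\A_n$, and let $w$ be a smooth function whose derivatives of all orders have polynomial growth. Then
\[
\int w\,d\mu_K=\int h_K\,(w+\OU w)\,d\gamma\,.
\]
In particular, $\mu_K$ is a probability measure with finite moments of all orders and with barycenter $0$.
\end{lemma}

\begin{proof}
Write $h=h_K$. Since $w\gamma$ is a Schwartz function,
\[
\int w\,d\mu_K=\int h\,\Delta(w\gamma)\,dx=\int h\,\big(\Delta w-2\langle x,\nabla w\rangle+(|x|^2-n)w\big)\,d\gamma\,.
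\]
The divergence of the field $hw\gamma\,x$ has integral zero, and $\langle x,\nabla h\rangle=h$. Hence
\[
\int h\,(|x|^2-n)\,w\,d\gamma=\int h\,\big(w+\langle x,\nabla w\rangle\big)\,d\gamma\,,
\]
and the formula follows. For the last statement apply it to polynomials, noting that $w+\OU w$ equals $1$ if $w=1$ and vanishes if $w$ is linear.
\end{proof}

The next lemma recovers $h_K$ from $\mu_K$. It is a Gaussian counterpart of Berg's formula \cite{Be69}, which recovers a body from its first area measure.

\begin{lemma}\label{identity}
Let $K\in\A_n$, and let $f$ be continuous and of polynomial growth. Put $U(\rho)=\int P_\rho f\,d\mu_K$. Then
\[
\E\big[h_K(G)f(G)\big]=\E f(G)+\int_0^1\frac{\E f(G)-U(\rho)}{\rho^2}\,d\rho\,.
\]
\end{lemma}

\begin{proof}
Write $h=h_K$ and
\[
N(\rho)=\int h\,P_\rho f\,d\gamma=\sum_{j\ge0}\rho^j\int h_jf_j\,d\gamma\,.
\]
This series converges absolutely on $[0,1]$. Since $K\in\A_n$, we have $h_0=1$ and $h_1=0$, so that $N(0)=\E f(G)$ and $N'(0)=0$. For $\rho<1$, Lemma \ref{measure} with $w=P_\rho f$ gives
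\begin{equation}\label{U}
U(\rho)=\sum_{j\ge0}(1-j)\rho^j\int h_jf_j\,d\gamma=N(\rho)-\rho N'(\rho)\,.
\end{equation}
Consequently
\[
\frac{d}{d\rho}\,\frac{N(\rho)-N(0)}{\rho}=\frac{N(0)-U(\rho)}{\rho^2}\,.
\]
The quotient on the left tends to $N'(0)=0$ as $\rho\to0$, and it remains to integrate over $(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maintool}]
By Lemma \ref{measure} and Jensen's inequality the continuous function
\[
J(\rho,x)=\int f(x+\rho y)\,d\mu_K(y)-f(x)
\]
is nonnegative on $[0,1]\times\R^n$. Therefore
\begin{equation}\label{jensen}
U(\rho)-\E f\big(\sqrt{1-\rho^2}\,G\big)=\E J\big(\rho,\sqrt{1-\rho^2}\,G\big)\ge0\,,
\end{equation}
and the inequality follows from Lemma \ref{identity}. In case of equality $J$ vanishes almost everywhere, hence everywhere, and in particular $J(1,0)=0$.
\end{proof}

We also need correlation estimates from below. To $K\in\A_n$ we attach the matrix
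\[
A_K=\int \gamma\,\nabla^2h_K=\E\big[\nabla h_K(G)\otimes G\big]\,,
\]
where the Hessian $\nabla^2 h_K$ is understood as a measure. It is positive semidefinite with trace $1$, and the Hermite component of $h_K$ of degree two is $\frac12(\langle A_Kx,x\rangle-1)$. Moreover, $\langle A_K\theta,\theta\rangle=0$ if and only if $h_K$ is affine on all lines parallel to $\theta$, which means that $\theta\perp K$. So the range of $A_K$ is the span of $K$; for example, $A_{I_\theta}=\theta\otimes\theta$. Part (1) of the following proposition is due to Hu \cite{Hu97}. We include the short argument, because it also gives part (2).

\begin{proposition}\label{hu}
\text{}
\begin{itemize}
\item[(1)] If $f,k$ are convex functions of polynomial growth on a Euclidean space, then
\[
\Cov(f,k)\ge\big\langle \E[f(G)G]\,,\,\E[k(G)G]\big\rangle\,.
\]
\item[(2)] If $K,L\in\A_n$, then $\Cov(h_K,h_L)\ge c\,\big(\tr (A_KA_L)\big)^2$. The covariance is zero if and only if $K$ and $L$ span orthogonal subspaces.
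\end{itemize}
\end{proposition}

\begin{proof}
Let $N(\rho)=\sum_j\rho^j\int f_jk_j\,d\gamma$. For $0<\rho<1$ the functions $P_{\sqrt\rho}f$ and $P_{\sqrt\rho}k$ are smooth and convex, and so
\[
\rho^2N''(\rho)=\int\tr\big(\nabla^2P_{\sqrt\rho}f\;\nabla^2P_{\sqrt\rho}k\big)\,d\gamma\ge0\,.
\]
Hence
\[
N(1)-N(0)-N'(0)=\int_0^1(1-\rho)N''(\rho)\,d\rho\ge0\,,
\]
which is (1). For $f=h_K$ and $k=h_L$ we have $N'(0)=0$ and $N''(0)=\tr(A_KA_L)\in[0,1]$. By \eqref{two} the coefficients of $N$ are bounded by $\pi/2$, so that $N''(\rho)\ge N''(0)-C\rho$ on $[0,\frac12]$. Together with $N''\ge0$ this gives the estimate in (2). If the covariance is zero, then the ranges of $A_K$ and $A_L$ are orthogonal. Conversely, in that case $h_K(G)$ and $h_L(G)$ are independent.
\end{proof}

The last proposition describes bodies close to a segment. What matters for Theorem \ref{FAR} is that both of its estimates are linear in $\delta$ and independent of the dimension.

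\begin{proposition}\label{stable}
Let $L\in\A_n$, let $\theta$ be the direction of a diameter of $L$, and put $\delta=1-\frac m2\diam L$. Then $\delta\ge 0$, and the following holds.
\begin{itemize}
\item[(1)] $\frac\pi2-\|h_L\|_2^2\ge c\,\delta$.
\item[(2)] If $K\in\A_n$ and $\alpha=\Cov(h_K,h_{I_\theta})$, then
$\Cov(h_K,h_L)\ge\alpha-C\,\delta\,\alpha^{1/8}$.
\end{itemize}
\end{proposition}

\begin{proof}
We will twice use the Gaussian Poincar\'e inequality of Maurey and Pisier \cite{Pi86}:
\begin{equation}\label{poincare}
\|w-\E w(G)\|_q\le C\,\big\||\nabla w|\big\|_q\qquad\text{for } q=1 \text{ and } q=4\,.
\end{equation}
Assume that $\theta=e_1$, and write $x=(t,y)\in\R\times\R^{n-1}$ and $G=(T,Y)$. Put $\sigma=\frac12\diam L=(1-\delta)/m$, and let $L_0$ be the translate of $L$ in which the given diameter is $[-\sigma e_1,\sigma e_1]$. Define
\[
R(t,y)=h_{L_0}(t,y)-\sigma|t|\qquad\text{and}\qquad r(t)=\E R(t,Y)\,.
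\]
The function $R$ is nonnegative, positively homogeneous and convex in $y$, and $\E R(G)=\delta$. Thus $\delta\ge0$; in particular, every member of $\A_n$ has diameter at most $2/m$. Since $L_0$ lies in the slab $|t|\le\sigma$, we have $|\partial_th_{L_0}|\le\sigma$. It follows that
\begin{equation}\label{monotone}
R(t,y)\ \text{ is nonincreasing in $|t|$ on both half lines, and }\ R(t,y)\ge R(0,y)-2\sigma|t|\,.
\end{equation}

(1) Let $h=h_L$ and $\varepsilon=\frac\pi2-\|h\|_2^2$. We first show that
\begin{equation}\label{crude}
\varepsilon\ge\delta^2/8\,.
\end{equation}
For a unit vector $e$ the derivative $\partial_eh$ takes its values in an interval of length at most $2\sigma$. Subtracting the midpoint of this interval we get
\[
\langle A_Le,e\rangle=\E\big[\partial_eh(G)\langle G,e\rangle\big]\le\sigma m=1-\delta\,.
\]
Hence $\|h_2\|_2^2=\frac12\tr A_L^2\le\frac12(1-\delta)$. Now apply Lemma \ref{identity} to the body $L$ and $f=h$:
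\[
\varepsilon=\int_0^1\frac{U(\rho)-\sqrt{1-\rho^2}}{\rho^2}\,d\rho\,,\qquad U(\rho)=1-\sum_{j\ge2}(j-1)\rho^j\|h_j\|_2^2\,,
\]
where the second formula is \eqref{U}. The integrand is nonnegative by \eqref{jensen}. Letting $\rho\to1$ we see that $\sum_{j\ge2}(j-1)\|h_j\|_2^2\le1$, and therefore $U(\rho)\ge1-\frac12(1-\delta)\rho^2-\rho^3$. As $\sqrt{1-\rho^2}\le1-\frac12\rho^2$, the integrand is at least $\max(\delta/2-\rho,0)$. This proves \eqref{crude}.

It remains to treat small $\delta$. The function $h_{L_0}-h$ is linear, hence orthogonal to $h$. By \eqref{monotone} and Chebyshev's association inequality, $\E[|T|R(G)]\le m\delta$. Consequently
\[
\|h\|_2^2\le\|h_{L_0}\|_2^2\le\sigma^2+2\sigma m\delta+\|R\|_2^2=\frac\pi2(1-\delta)^2+2(1-\delta)\delta+\|R\|_2^2\,,
\]
and so
\begin{equation}\label{fine}
\varepsilon\ge(\pi-2)\delta-\|R\|_2^2\,.
\end{equation}
Put $a=r(0)$. Jensen's inequality gives $a\le\E h_{L_0}(G)=1$. Since $\sigma<2$, we get from \eqref{monotone} that $r(t)\ge a/2$ for $|t|\le a/8$, whence $\delta\ge ca^2$. Next, $R(0,\cdot)$ is the support function of the projection $M$ of $L_0$ onto $\R^{n-1}$, and $0\in M$. Each $z\in M$ therefore satisfies $a\ge\E\max(\langle z,Y\rangle,0)=m|z|/2$. Thus $R(0,\cdot)$ is Lipschitz with constant $2a/m$, and \eqref{monotone} and \eqref{poincare} yield
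\[
\E R(G)^4\le\E R(0,Y)^4\le Ca^4\le C\delta^2\,.
\]
By H\"older's inequality, $\|R\|_2^2\le\delta^{2/3}\big(\E R(G)^4\big)^{1/3}\le C\delta^{4/3}$. In view of \eqref{fine} there is an absolute $\delta_0>0$ such that $\varepsilon\ge\delta$ whenever $\delta\le\delta_0$. For $\delta>\delta_0$ we use \eqref{crude}.

(2) Both sides depend continuously on $K$, so we may assume that $k=h_K$ is smooth away from the origin \cite[Section 3.4]{Sc14}. Its Hessian $H$ is then homogeneous of degree $-1$, hence locally integrable, and $\E H(G)=A_K$. Since $k$ is orthogonal to linear functions,
\[
\Cov(k,h_L)=\Cov(k,h_{L_0})=(1-\delta)\alpha+\E\big[R(G)(k(G)-1)\big]\,.
\]
We have $0\le\alpha\le\frac\pi2-1$ by Proposition \ref{hu} and \eqref{two}. So it is enough to prove that
\begin{equation}\label{goal}
\E\big[R(G)(k(G)-1)\big]\ge-C\,\delta\,\alpha^{1/8}\,.
\end{equation}
Define
\[
u(t)=\E\big[R(t,Y)\,Y\big]\in\R^{n-1}\,,\qquad w(t)=\E\big[(k(t,Y)-1)\,(1,Y)\big]\in\R^n\,.
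\]
For each fixed $t$, Proposition \ref{hu}(1) in the variable $y$ shows that
\begin{equation}\label{slice}
\E\big[R(t,Y)(k(t,Y)-1)\big]\ge\big\langle (r(t),u(t)),w(t)\big\rangle\ge-\big(r(t)+|u(t)|\big)\,|w(t)|\,.
\end{equation}
We estimate the two factors separately, beginning with $w$.

By Proposition \ref{hu}(2), $\E H_{11}(G)=\tr(A_KA_{I_\theta})\le C\alpha^{1/2}$. The function $\partial_tk$ has mean zero, and its gradient satisfies $|He_1|^2\le H_{11}\tr H$. Since $\E\tr H(G)=1$, we obtain $\|\partial_tk\|_1\le C\alpha^{1/4}$ from \eqref{poincare} and the Cauchy--Schwarz inequality. Also $|\partial_tk|\le\diam K\le2/m$, and therefore $\|\partial_tk\|_2\le C\alpha^{1/8}$. The variables $1,Y_1,\dots,Y_{n-1}$ are orthonormal, so Bessel's inequality gives $\E|w'(T)|^2\le\|\partial_tk\|_2^2$. Hence
\[
|w(t)-w(0)|\le C\alpha^{1/8}\Big(\int_0^{|t|}e^{\tau^2/2}\,d\tau\Big)^{1/2}\le C\alpha^{1/8}e^{t^2/4}\,.
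\]
Moreover $\E w(T)=0$, because $K\in\A_n$, and $\E e^{T^2/4}$ is finite. Thus $|w(0)|\le C\alpha^{1/8}$, and
\begin{equation}\label{w}
|w(t)|\le C\alpha^{1/8}e^{t^2/4}\,.
\end{equation}

Now let $e$ be a unit vector in $\R^{n-1}$. Since $R$ is convex in $y$, nonnegative and homogeneous,
\[
\langle u(t),e\rangle=\E\,\partial_eR(t,Y)\le\E R(t,Y+e)=2\,\E R\Big(\frac t2,\frac{Y+e}2\Big)\,.
\]
Write $Y=\xi e+Y'$ with $Y'\perp e$. By Jensen's inequality the last expectation does not decrease if $Y'/2$ is replaced by $Y'$. The density of $(\xi+1)/2$ is at most $2e^{1/6}<3$ times that of $\xi$. Hence $|u(t)|\le6\,r(t/2)$, and by \eqref{monotone}
\[
r(t)+|u(t)|\le7\,r(t/2)\,.
\]
Insert this and \eqref{w} into \eqref{slice}, and integrate in $t$. Then \eqref{goal} follows from
\[
\E\big[r(T/2)\,e^{T^2/4}\big]=\frac2{\sqrt{2\pi}}\int_\R r(\tau)\,e^{-\tau^2}d\tau\le2\,\E r(T)=2\delta\,.\qedhere
\]
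\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Points and segments give equality in \eqref{kahane}. By scaling, it suffices to show that every $K\in\A_n$ satisfies
\begin{equation}\label{moment}
\E h_K(G)^p\le m_p/m^p\,,
\end{equation}
and that equality forces $K$ to be a segment. Write $h=h_K$ and $Z=h(G)$.

Let $\varphi$ be a convex, strictly increasing $C^1$ function of polynomial growth on $[0,\infty)$ with $\varphi(0)=0$. Integration by parts and the substitution $\rho=\sin t$ give
\[
\varphi(x)+\int_0^1\frac{\varphi(x)-\varphi\big(x\sqrt{1-\rho^2}\big)}{\rho^2}\,d\rho=x\int_0^{\pi/2}\varphi'(x\cos t)\,dt\,.
\]
Hence Proposition \ref{maintool}, applied to the convex function $f=\varphi\circ h$, reads
\begin{equation}\label{phi}
\E\big[Z\varphi(Z)\big]\le\E\Big[Z\int_0^{\pi/2}\varphi'(Z\cos t)\,dt\Big]\,.
\end{equation}
We choose $\varphi$ so that only the first and the $p$th moment of $Z$ remain. Let
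\[
\Psi(x)=\int_0^\infty (x+\tau)^{p-1}e^{-\tau}\,d\tau-\Gamma(p)\qquad\text{and}\qquad\varphi(x)=\E\Psi(mx|g|)\,.
\]
Since $p\ge2$, both functions have the required properties. An integration by parts shows that
\[
\Psi(x)-\Psi'(x)=x^{p-1}-\Gamma(p)\,.
\]
The density of $|g|$ is $me^{-v^2/2}$ on $[0,\infty)$. Passing from polar to Cartesian coordinates in a quadrant, we find
\begin{align*}
\int_0^{\pi/2}\varphi'(x\cos t)\,dt&=m^2\int_0^{\pi/2}\!\!\int_0^\infty\Psi'(mxv\cos t)\,v\,e^{-v^2/2}\,dv\,dt\\
&=m^2\int_0^\infty\!\!\int_0^\infty\Psi'(mxa)\,e^{-(a^2+b^2)/2}\,da\,db=\E\Psi'(mx|g|)\,.
\end{align*}
Taking $g$ independent of $Z$, we can thus rewrite \eqref{phi} as
\[
0\ge\E\big[Z\,(\Psi-\Psi')(mZ|g|)\big]=m^{p-1}m_{p-1}\,\E Z^p-\Gamma(p)\,.
\]
The duplication formula gives $m_{p-1}m_p=m\,\Gamma(p)$, and \eqref{moment} follows.

Suppose that equality holds. Then $\int\varphi\circ h\,d\mu_K=0$ by Proposition \ref{maintool}, so $\Delta h$ is supported in $\{h=0\}$. This set is the subspace $K^\perp$, because $0$ lies in the relative interior of $K$. On its complement $h$ is harmonic and has a positive semidefinite Hessian, so it is locally affine there. If $\dim K\ge2$, then this complement is connected and dense. In that case $h$ would be linear and nonnegative, hence zero, which is impossible. Therefore $\dim K=1$.
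\end{proof}

\begin{proof}[Proof of Theorem \ref{FAR}]
Fix $K\in\A_n$, and let $I\in\A_n$ be a segment which attains
\[
\beta=\min_{\theta\in S^{n-1}}\Cov(h_K,h_{I_\theta})\ge 0\,.
\]
The average of $h_{I_\theta}$ over $\theta$ is $h_B$. Moreover $(\E|G|)^2\ge n-1$, since the variance of $|G|$ is at most $1$. So \eqref{ball} gives
\begin{equation}\label{beta}
\beta\le b_n-1\le\frac1{n-1}\,.
\end{equation}
Hence the theorem is a consequence of the following claim: \emph{there is an absolute constant $\beta_0>0$ such that, if $\beta\le\beta_0$, then $d(K,L)<d(K,I)$ for every $L\in\A_n$ which is not a segment.}

Take such an $L$. By Theorem \ref{MAIN} the number $\varepsilon=\frac\pi2-\|h_L\|_2^2$ is positive, and by \eqref{distance}
\begin{equation}\label{gap}
d(K,I)^2-d(K,L)^2=\varepsilon+2\big(\Cov(h_K,h_L)-\beta\big)\,.
\end{equation}
If $\varepsilon>2\beta$, then the right side is positive by Proposition \ref{hu}. So let $0<\varepsilon\le2\beta$, and take $\delta$ and $\alpha$ as in Proposition \ref{stable}. Then $\alpha\ge\beta>0$, and part (1) of that proposition gives $\delta\le C\varepsilon\le2C\beta$. By concavity,
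\[
\alpha^{1/8}\le\beta^{1/8}+\beta^{-7/8}(\alpha-\beta)\,.
\]
Part (2) now shows that, with an absolute constant $C_1$,
\[
\Cov(h_K,h_L)-\beta\ge(\alpha-\beta)\big(1-C_1\beta^{1/8}\big)-C_1\beta^{1/8}\varepsilon\,.
\]
Put $\beta_0=(4C_1)^{-8}$. If $\beta\le\beta_0$, then the last expression is at least $-\varepsilon/4$, and so the right side of \eqref{gap} is at least $\varepsilon/2$. This proves the claim, and with it the theorem.
\end{proof}

\begin{remark}\label{last}
The claim above does not involve the dimension, and it applies to all sufficiently thin bodies. Indeed, let $K\in\A_n$ have width $\omega$ in direction $e_1$. Then $\kappa(t)=\E h_K(t,Y)$ is $\omega$-Lipschitz, so $\kappa(T)$ has variance at most $\omega^2$, and
\[
\beta\le\Cov\big(\kappa(T),|T|/m\big)\le\omega\,.
\]
Thus in every dimension the bodies farthest from $K$ are segments if the minimal width of $K$ is at most $\beta_0$. For arbitrary $K\in\A_n$, it follows from \eqref{beta}, \eqref{gap} and Proposition \ref{hu} that
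\[
\max_{L\in\A_n}d(K,L)^2\le\max_{\theta\in S^{n-1}}d(K,I_\theta)^2+\frac2{n-1}\,.
\]
We expect that the last term can be dropped for $3\le n<n_0$ as well, but our constants are too large to show this. We also leave open whether Theorem \ref{MAIN} holds for $1<p<2$, where the function $\Psi$ is no longer convex.
\end{remark}

\end{document}
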